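# Failure of the numerical criterion of very ampleness of adjoint bundles

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $M$ be a smooth complex projective variety of dimension $n$ with canonical bundle $K$. Fujita [F1] conjectured that $K+(n+1)L$ is spanned and $K+(n+2)L$ is very ample for every ample line bundle $L$. In this paper we show that the numerical form of the second assertion is false.

To state this form, say that a nef $\mathbb Q$-divisor $B$ has *degree $\ge\sigma$ at a point $x$* if
$$B^kW\ge\sigma^k\quad\text{for every subvariety }W\ni x\text{ of dimension }k\ge1 .$$
Thus $(n+2)L$ has degree $\ge n+2$ at every point. For $n=2$, Reider's theorem [R] shows that $K+B$ separates tangent vectors at $x$ whenever $B$ is a nef line bundle of degree $\ge\sigma$ at $x$ with $\sigma>3$.

In higher dimensions, most of the progress on the conjecture has come from criteria of the same kind. For threefolds they were found by Ein–Lazarsfeld [EL] and sharpened by Fujita [F2]. In general they were developed in [AS], [Ka], [He] and [Ko]. Such criteria concern nef and big line bundles, and often also log terminal pairs $(M,\Delta)$ and line bundles $A$ with $B=A-K-\Delta$ ample; see [F2; (4.3)] and [Ko; 5.8, 5.9]. Recently Han [Ha] obtained a linear bound for spannedness, and the sharp bound $n+1$ has been proved in [O].

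Much less is known about tangent vectors. Fujita proposed to study very ampleness by the same method in [F2; (4.4)], and separated distinct points on threefolds in [F3], leaving infinitely near points open. A weak estimate is given in [Le], and Siu [Siu] has announced very ampleness with a bound weaker than $n+2$. Reider's theorem and the case of $\mathbb P^n$ suggest that any $\sigma>n+1$ should suffice, and $\sigma=n+2$ would be enough for the conjecture. Both statements are false.

**Theorem 1.** *Suppose that $n+2$ is a multiple of $24$, or that $n+2\ge600$. Then there are a smooth projective $n$-fold $M$, a point $x\in M$ and a nef and big line bundle $B$ of degree $\ge n+2$ at $x$, such that $K+B$ does not separate tangent vectors at $x$.*

*Here $B$ is the pull-back of an ample line bundle by a birational morphism which is an isomorphism near $x$. If $120$ divides $n+2$, we can take $B$ spanned.*

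For pairs, the criterion fails in every dimension beyond Reider's.

**Theorem 2.** *For every $n\ge3$ there are a smooth projective $n$-fold $M$, a simple normal crossing $\mathbb Q$-divisor $\Delta$ with coefficients in $[0,1)$, a point $x$ off $\Delta$ and a line bundle $A$ such that $B=A-K-\Delta$ is ample and*

1) *$A$ does not separate tangent vectors at $x$;*

2) *$B$ has degree $\ge n+2.15$ at $x$.*

*For $n=3$ and any given $N$, we can have instead of* 2):

2′) *$BC>4.8$ for every curve $C\ni x$, $B^2S>24$ for every surface $S\ni x$, and $B^3>N$.*

In particular, on threefolds the expected bounds $BC\ge4$ and $B^2S\ge16$ are insufficient however large $B^3$ is.

We do not settle Fujita's conjecture itself. In Theorem 1 we have $B=(n+2)L$ with $L$ of degree $\ge1$ at $x$, but $L$ is only a $\mathbb Q$-divisor. The theorems show that a proof of the conjecture must use more about $L$ than the intersection numbers on which the above criteria rest.

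The obstruction is an irreducible curve with twelve branches at $x$. It is built from Klein's icosahedral forms and the 4-division polynomial of an elliptic curve. The use of an irreducible curve of small degree and large multiplicity goes back to Miranda's examples of small Seshadri constants [La; §5.2]. The use of residues to obstruct adjoint systems is classical [GH].

In §1 we describe the local model. In §2 we make it global and compute the degrees, and in §3 we study the adjoint sections. The proofs are completed in §4.

## §1. The local model

(1.1) Let $\Gamma\subset SL_2(\mathbb C)$ be the binary icosahedral group, of order 120. We recall the following facts from [Kl; Part I, Ch. II]. In suitable coordinates $y=(y_1,y_2)$, the ring of invariants of $\Gamma$ is generated by
$$\begin{aligned}
f&=y_1y_2(y_1^{10}+11y_1^5y_2^5-y_2^{10}),\\
p&=y_1^{20}+y_2^{20}-228(y_1^{15}y_2^5-y_1^5y_2^{15})+494\,y_1^{10}y_2^{10},\\
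q&=y_1^{30}+y_2^{30}+522(y_1^{25}y_2^5-y_1^5y_2^{25})-10005(y_1^{20}y_2^{10}+y_1^{10}y_2^{20}),
\end{aligned}$$
and $q^2-p^3=1728f^5$. The twelve lines in $\{f=0\}$ are permuted transitively by $\Gamma$. Note that there is no nonconstant invariant of degree $<12$.

(1.2) Add a variable $z$ on which $\Gamma$ acts trivially, and put
$$\begin{aligned}
P&=z^6-15pz^4+40qz^3-45p^2z^2+24pqz+27p^3-32q^2,\\
Q&=\tfrac16\,\partial P/\partial z=z^5-10pz^3+20qz^2-15p^2z+4pq .
\end{aligned}$$
If $y_1,y_2,z$ are given the degrees $1,1,10$, then $P$ and $Q$ are homogeneous of degrees 60 and 50.

Substituting $p=\alpha^2$, $q=\alpha^3(1+\epsilon)$ and $z=\alpha(1+\zeta)$, we get
$$\begin{aligned}
\alpha^{-6}P&=\zeta^5(\zeta+6)+\epsilon\zeta(144+120\zeta+40\zeta^2)-32\epsilon^2,\\
\alpha^{-5}Q&=\zeta^4(\zeta+5)+\epsilon(24+40\zeta+20\zeta^2).
\end{aligned}\tag{1}$$
We use this when $v=y_2/y_1$ is small, choosing $\alpha=\sqrt p$ close to $y_1^{10}$. By (1.1) we then have
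$$\alpha=y_1^{10}(1+O(v^5)),\qquad \epsilon=864v^5+O(v^{10}).\tag{2}$$

(1.3) Let $C_0\subset\mathbb C^3$ be the curve parametrized by $(y_1,y_2,z)=(t,0,t^{10})$, and put $C=\bigcup_{\gamma\in\Gamma}\gamma C_0$.

**Lemma.**

1) *The set $\{P=Q=0\}$ is $C$. It has twelve components, and $z$ vanishes to order $10$ at the origin on each.*

2) *The map $(z,Q,P):\mathbb C^3\to\mathbb C^3$ is finite, and the cycle cut out by $P$ and $Q$ is $25C$.*

3) *$P$ is irreducible, even as a convergent power series at the origin.*

*Proof.* 1) If $f\ne0$, the cubic $Y^2=X^3-3pX+2q$ is an elliptic curve. Its fourth division polynomial is $4Y\cdot P|_{z=X}$ [Sil; Exercise 3.7]. So the roots of $P$ are the $X$-coordinates of the twelve points of order four. These six numbers are distinct, hence $P$ and $Q$ have no common zero with $f\neq0$.

On the line $y_2=0$ we have $P=(z-\alpha)^5(z+5\alpha)$ with $\alpha=y_1^{10}$, and the only multiple root is $z=\alpha$. The other eleven lines are $\Gamma$-translates of this one.

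2) By 1), the homogeneous polynomials $z,Q,P$ have no common zero except the origin. So the map is finite, and their intersection number at the origin is $50\cdot60=3000$. By symmetry the cycle cut out by $P$ and $Q$ is $\mu C$ for some $\mu$. Intersecting with $z=0$ gives $120\mu=3000$.

3) Set $y_1=1$. By (1) and (2), the Newton polygon of $P$ in $(\zeta,y_2)$ has the vertices $(5,0)$, $(1,5)$ and $(0,10)$. Hence four of the roots satisfy $\zeta\sim\text{const}\cdot y_2^{5/4}$, and they are permuted cyclically around $y_2=0$.

Thus $P$ has an irreducible factor, monic in $z$, of degree $\ge4$ in $z$. This factor is unique, hence $\Gamma$-invariant. So the complementary factor $P_2$ is also invariant. It is homogeneous, and monic of degree $\le2$ in $z$. By (1.1), $P_2$ is $1$, $z$ or $z^2+cp$ for a constant $c$. On the line $y_2=0$ the roots of $P$ are $\alpha$ and $-5\alpha$. None of them is zero and no two add up to zero, so $P_2=1$.

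Finally, a factorization of $P$ into two non-unit power series would give a factorization into polynomials, by taking the terms of lowest degree. ∎

## §2. The twisted variety and its degrees

The curve $C$ is reducible, and its components would have very small degree in the compactification we need. We therefore twist $\mathbb C^3$ so that they become branches of one irreducible curve.

(2.1) By Riemann's existence theorem there is a connected Galois covering $z:Z\to\mathbb P^1$ with group $\Gamma$ which is unramified over $0$ and $\infty$. Put $Z^\circ=Z-z^{-1}(\infty)$. For $n\ge3$ let
$$\tilde U=\mathbb C^2\times Z^\circ\times\mathbb C^{n-3},\qquad U=\tilde U/\Gamma .$$
Here $\Gamma$ acts diagonally on the first two factors and trivially on the last, whose coordinates are $u=(u_1,\dots,u_{n-3})$. The variety $U$ is normal and affine.

Fix $c\in Z$ with $z(c)=0$, and let $x\in U$ be the image of $(0,c,0)$. Since $\Gamma$ acts freely on $z^{-1}(0)$, the point $x$ is smooth, and $(y_1,y_2,z,u)$ is a system of analytic coordinates at $x$. So the germ of $U$ at $x$ is that of §1 times $\mathbb C^{n-3}$.

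The invariant functions $z,Q,P,u_1,\dots,u_{n-3}$ descend to $U$. By (1.3) they define a finite map $U\to\mathbb C^n$.

(2.2) Put
$$\tilde C=\{((t,0),c',0)\in\tilde U\ :\ z(c')=t^{10}\}.$$
This curve is smooth, because $z$ has only simple zeros on $Z$. For the same reason $t^{10}-z$ is irreducible over $\mathbb C(Z)$, so $\tilde C$ is irreducible.

By (1.3), the set $\{P=Q=u=0\}$ in $\tilde U$ is the union of the $\Gamma$-translates of $\tilde C$. Hence
$$C'=\{P=Q=u=0\}\subset U$$
is the image of $\tilde C$. Thus *$C'$ is irreducible, while its germ at $x$ is the whole of $C$.*

(2.3) Choose positive rational numbers $w,d,e,\tau$ such that
$$w\ge1,\qquad 10w\le d\le120,\qquad 2w+\tfrac45\tau\le e\le25,\qquad\tau\le1.\tag{3}$$
The upper bounds for $d,e,\tau$ are used in this section, and the lower bounds in §3. We assign to $z,Q,P,u_i$ the *weights* $d,e,\tau,1$, and write $\operatorname{wt}(h)$ for the weight of $h$.

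Take a positive integer $\kappa$ such that all the numbers $\kappa/\operatorname{wt}(h)$ are integers. Consider the finite map
$$\Psi=(z^{\kappa/d},\,Q^{\kappa/e},\,P^{\kappa/\tau},\,u_1^\kappa,\dots,u_{n-3}^\kappa):U\to\mathbb C^n\subset\mathbb P^n .$$
Let $Y$ be the normalization of $\mathbb P^n$ in the function field of $U$. Then $U$ is the open part of $Y$ lying over $\mathbb C^n$. Put
$$L=\kappa^{-1}\Psi^*(\text{hyperplane at infinity}).$$
This is an ample $\mathbb Q$-Cartier $\mathbb Q$-divisor on $Y$, with support $Y-U$.

If $h$ is one of the $n$ functions above, then $\operatorname{div}(h)+\operatorname{wt}(h)L$ is effective, being a positive multiple of the pull-back of a coordinate hyperplane. Let $W\ni x$ be a subvariety of dimension $k\ge1$ on which $h\not\equiv0$. Since $L$ is ample, we obtain
$$\operatorname{wt}(h)\,L^kW\ \ge\ \sum_{W'\ni x}\operatorname{ord}_{W'}(h|_W)\,L^{k-1}W',\tag{4}$$
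where $W'$ runs over the components of $W\cap\{h=0\}$ through $x$. For $k=1$ the right side is the sum of the orders of $h$ on the branches of $W$ at $x$.

(2.4) **Proposition.** *$L$ has degree $\ge1$ at $x$. When $n=3$, we have moreover*
$$L^2W\ge\operatorname{Min}(1/\tau,\,25/e)\ \text{ for every surface }W\ni x,\qquad L^3\ge25/(e\tau).$$

*Proof.* First suppose that $P$ and all the $u_i$ vanish on $W$. There are three cases.

a) $W=C'$. Take $h=z$ in (4). All twelve branches belong to $W$, so $LW\ge120/d\ge1$.

b) $W$ is a curve other than $C'$. Then $Q\not\equiv0$ on $W$. On a branch of $W$ at $x$, let $r\ge1$ be the smaller of the orders of $y_1$ and $y_2$. It is finite, since $y=P=0$ implies $z=0$. The equation $P=0$ is homogeneous and monic in $z$, so $z$ has order $\ge10r$. Hence $Q$ has order $\ge50r$, and (4) gives $LW\ge50/e\ge2$.

c) $W$ is a surface. By (1.3;3), its germ at $x$ is the whole of $\{P=u=0\}$, and this is reduced. By (1.3;2), $Q|_W$ vanishes to order 25 along $C'$. So (4) and a) give $L^2W\ge25/e\ge1$.

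For any other $W$, one of $P,u_1,\dots,u_{n-3}$ is not identically zero on $W$. This function vanishes at $x$ and has weight $\le1$. Hence (4) gives $L^kW\ge1$ by induction on $k$.

When $n=3$, this last step uses $h=P$. It gives $L^2W\ge1/\tau$ for the surfaces not covered by c), and $L^3\ge\tau^{-1}\cdot25/e$. ∎

(2.5) **Lemma.** *Suppose that $\tau=1$. Let $\sigma$ be a positive integer such that $\sigma/e$ and $10\sigma/d$ are integers. Then $\sigma L$ is a Cartier divisor.*

*Proof.* Take $\eta\in Y-U$. Suppose that the homogeneous coordinate of $\Psi(\eta)$ corresponding to $Q$, to $P$ or to some $u_i$ is nonzero. Then $Q^{-\sigma/e}$, $P^{-\sigma}$ or $u_i^{-\sigma}$ is a local equation of $\sigma L$.

Otherwise only the coordinate corresponding to $z$ is nonzero. Then $\operatorname{div}(z)=-dL$ near $\eta$, and
$$Q=O(|z|^{e/d}),\qquad P=O(|z|^{1/d}).$$
Since $d\ge10$ and $e\le25$, both $Q/z^5$ and $P/z^6$ tend to $0$ at $\eta$.

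Let $\tilde Y$ be the normalization of $Y$ in the function field of $\tilde U$, and take $\tilde\eta$ over $\eta$. Near $\tilde\eta$ the function $1/z$ is regular, so the equivariant rational map $\tilde Y\dashrightarrow Z$ is a morphism there. It sends $\tilde\eta$ into $z^{-1}(\infty)$, on which $\Gamma$ acts freely. Hence $\tilde Y\to Y$ is étale at $\tilde\eta$.

By homogeneity and (1.3;2), on $\mathbb C^3$ we have
$$|y|^{10}\le\text{const}\cdot\operatorname{Max}(|z|,|Q|^{1/5},|P|^{1/6}).$$
So $y_1^{10}/z$ and $y_2^{10}/z$ are bounded near $\tilde\eta$, and therefore regular. They do not both vanish at $\tilde\eta$, for otherwise $P/z^6$ would tend to $1$. Hence one of the $y_i$ has divisor $-\frac d{10}L$ near $\tilde\eta$. It follows that $\sigma L$ is Cartier at $\tilde\eta$, and thus at $\eta$. ∎

## §3. Adjoint sections along the curve

(3.1) Take a resolution $\pi:M\to Y$ by blow-ups, which is an isomorphism near $x$, such that the union of $\pi^{-1}(Y-U)$ and the exceptional set is a simple normal crossing divisor. We regard $x$ as a point of $M$. Put
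$$b=\frac{60w-\tau}{25}>0,\qquad m_0=\frac{10w+9\tau}{25}.$$
These numbers satisfy
$$60w-25b=\tau,\qquad 50w-20b=2w+\tfrac45\tau\le e,\qquad 22w-9b=m_0.\tag{5}$$

The aim of this section is the following

**Proposition.** *Let $m$ be a positive rational number with $m\le m_0+n-3$, and let $\omega$ be a section of $K+\lceil m\pi^*L\rceil$. Near $x$, write*
$$\omega=G\,dy_1\wedge dy_2\wedge dz\wedge du,\qquad du=du_1\wedge\dots\wedge du_{n-3}.$$
*Then $\dfrac{\partial G}{\partial z}(x)=0$.*

In particular, no section vanishing at $x$ has nonzero derivative in the direction $\partial/\partial z$.

(3.2) Define a continuous function on $U$ by
$$\rho=\operatorname{Max}(1,\,|z|^{1/d},\,|Q|^{1/e},\,|P|^{1/\tau},\,|u_1|,\dots,|u_{n-3}|).$$
Suppose that $\pi^*L=\sum l_i\{s_i=0\}$ in local coordinates $s_i$ on $M$. Then $\rho$ is comparable to $\prod|s_i|^{-l_i}$. The form $\omega$ has a pole of order at most $\lceil ml_i\rceil$ along $s_i=0$, and $ml_i-\lceil ml_i\rceil>-1$. Hence $|\omega|^2\rho^{-2m}$ is integrable on $M$.

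Let $\tilde\omega$ be the pull-back of $\omega$ to $\tilde U$, as a rational $n$-form. Then
$$\int_{\tilde U}|\tilde\omega|^2\rho^{-2m}<\infty.\tag{6}$$
In particular $\tilde\omega$ is locally square integrable on the manifold $\tilde U$, so it has no poles. Write
$$\tilde\omega=g\,dy_1\wedge dy_2\wedge dz\wedge du .$$
The rational function $g$ is $\Gamma$-invariant, since $\Gamma\subset SL_2(\mathbb C)$. It is regular away from the ramification points of $Z$. Near such a point, with local parameter $s$ on $Z$, the function $g\cdot dz/ds$ is regular.

(3.3) **Lemma.** *$g/z\to0$ as $t\to\infty$ on $\tilde C$.*

*Proof.* Take a point $a\in\tilde C$ with $|t|$ large, and put $R=|t|^{1/w}$. Consider the domain $D$ defined by
$$|y_1-t|<\frac{|t|}{100},\qquad|y_2|<|t|R^{-4b},\qquad|z-y_1^{10}|<|t|^{10}R^{-5b},\qquad|u_i|<R .$$
It is a polydisc in the coordinates $(y_1,y_2,z-y_1^{10},u)$, whose Jacobian is $1$.

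For large $t$ we have $|z-t^{10}|<\frac12|t|^{10}$ on $D$, and this disc contains no branch point of $Z$. Hence $D$ lifts isomorphically to a domain in $\tilde U$ with center $a$, on which $g$ is holomorphic. Its volume is a constant times $R^{2\nu}$, where
$$\nu=w+(w-4b)+(10w-5b)+(n-3)=m_0+n-3-10w .$$

On $D$ we have $v=O(R^{-4b})$. By (2) we get
$$\alpha=O(R^{10w}),\qquad\epsilon=O(R^{-20b}),\qquad\zeta=O(R^{-5b}).$$
So (1), (3) and (5) yield
$$P=O(R^{60w-25b})=O(R^\tau),\qquad Q=O(R^{50w-20b})=O(R^e),\qquad z=O(R^d).$$
Thus $\rho=O(R)$ on $D$, with a constant independent of $a$. The mean value inequality now gives
$$|g(a)|^2R^{2\nu-2m}\le\text{const}\cdot\int_D|\tilde\omega|^2\rho^{-2m}.$$
The right side tends to $0$ by (6), because $D$ leaves every compact set as $t\to\infty$. Since $\nu-m\ge-10w$ and $|z(a)|=R^{10w}$, the assertion follows. ∎

(3.4) *Proof of* (3.1). Consider the rational 1-form
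$$\vartheta=g\,\frac{dz}{z^2}$$
on the smooth completion of $\tilde C$. By (3.2) it is regular at the points of $\tilde C$ where $z\ne0$. At the points at infinity, $dz/z$ has a simple pole and $g/z$ vanishes by (3.3), so $\vartheta$ is regular there too. Hence its only possible poles are the 120 points $(0,\gamma c,0)$, $\gamma\in\Gamma$.

At each of these points $t$ is a local parameter, and $dz/z^2=10\,dt/t^{11}$. The expansion of $g$ at $(0,c,0)$ is $G(y,z,u)$. By invariance, its expansion at $(0,\gamma c,0)$ is $G(\gamma^{-1}y,z,u)$. Put
$$\bar G(y,z)=\sum_{\gamma\in\Gamma}G(\gamma^{-1}y,z,0).$$
By the residue theorem, the coefficient of $t^{10}$ in $\bar G((t,0),t^{10})$ is zero.

But $\bar G$ is $\Gamma$-invariant. By (1.1), each of its terms which involves $y$ has degree $\ge12$ in $y$. Therefore the coefficient of $t^{10}$ is that of $z$ in $\bar G$, namely $120\,\frac{\partial G}{\partial z}(x)$. ∎

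## §4. Concluding remarks

(4.1) *Proof of Theorem 1.* Put $\sigma=n+2$. There are positive integers $i,j$ with
$$\frac\sigma{25}\le i\le\frac\sigma{24},\qquad\frac\sigma{12}\le j\le\frac{\sigma}{11.6}.$$
Indeed, if $24$ divides $\sigma$ we take $i=\sigma/24$ and $j=\sigma/12$. If $\sigma\ge600$, both intervals have length $\ge1$. Set
$$w=11.6,\qquad\tau=1,\qquad e=\sigma/i,\qquad d=10\sigma/j .$$
Then $24\le e\le25$ and $116\le d\le120$, so (3) holds. Moreover $m_0=(116+9)/25=5$.

By (2.5), $\sigma L$ is an ample Cartier divisor on $Y$. Its pull-back $B=\sigma\pi^*L$ is nef and big, and has degree $\ge\sigma$ at $x$ by (2.4). Since $\sigma=m_0+n-3$, (3.1) shows that $K+B$ does not separate tangent vectors at $x$.

If $120$ divides $\sigma$, we have $d=120$ and $e=24$, and we can take $\kappa=120$. Then $B$ is the pull-back of $\mathcal O_{\mathbb P^n}(\sigma/120)$, hence spanned. ∎

(4.2) *Proof of Theorem 2.* Let $m=m_0+n-3$. Choose an effective $\pi$-exceptional $\mathbb Q$-divisor $E$ such that $\pi^*L-E$ is ample. For a small rational number $\delta>0$, put
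$$B=m(\pi^*L-\delta E),\qquad\Delta=\lceil B\rceil-B,\qquad A=K+\lceil B\rceil .$$
Then $\Delta$ has simple normal crossing support, coefficients in $[0,1)$, and does not pass through $x$.

We have $\lceil B\rceil\le\lceil m\pi^*L\rceil$, with equality near $x$. So 1) follows from (3.1).

The divisor $B-m(1-\delta)\pi^*L=m\delta(\pi^*L-E)$ is ample. Hence $B$ is ample, and
$$B^kW\ge m^k(1-\delta)^k\,L^k\pi(W)$$
for every $k$-dimensional subvariety $W\ni x$.

To obtain 2), take $(w,d,e,\tau)=(12,120,25,1)$. Then (3) holds and $m_0=129/25$, so $m=n+2.16$. Now 2) follows from (2.4) for small $\delta$.

To obtain 2′), take $n=3$, $w=12$, $d=120$ and $e=24+\frac45\tau$, with $\tau$ small. Then $m=4.8+0.36\tau$. By (2.4), the degrees of $mL$ on curves through $x$, on surfaces through $x$ and on $Y$ are at least
$$m>4.8,\qquad\frac{25m^2}e=24\cdot\frac{(1+3\tau/40)^2}{1+\tau/30}>24,\qquad\frac{25m^3}{e\tau},$$
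respectively. The last number tends to infinity as $\tau\to0$. So it suffices to choose first $\tau$ and then $\delta$ small enough. ∎

(4.3) Nadel's vanishing theorem gives the following consequence.

**Corollary.** *In the situation of Theorem 1, there is no effective $\mathbb Q$-divisor $D\equiv\lambda B$ with $\lambda<1$ whose multiplier ideal $\mathcal J(D)$ is contained in $\mathfrak m_x^2$ and has an isolated zero at $x$.*

Indeed, otherwise $H^1(M,\mathcal O(K+B)\otimes\mathcal J(D))=0$, and $K+B$ would generate the 1-jets at $x$.

(4.4) The divisor $L$ of (4.1) is not Cartier. The normalization of the closure of $C'$ has twelve points at infinity, and $z$ has a pole of order 10 at each. So $L$ has the fractional multiplicity $10/d$ at each of them. The extra variables $u_i$ help only by making $n+2$ a multiple of the index of $L$. We do not know whether this local model occurs on a variety with an ample line bundle of such small degrees.

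(4.5) Let $\sigma(n)$ be the infimum of the numbers $\sigma$ such that, for all $n$-dimensional $(M,\Delta,x,A)$ as in Theorem 2, the line bundle $A$ separates tangent vectors at $x$ whenever $A-K-\Delta$ is ample and of degree $\ge\sigma$ at $x$. Letting $\delta\to0$ in (4.2), we get
$$\sigma(n)\ge n+2.16\qquad\text{for all }n\ge3 .$$
We have no upper bound for $\sigma(n)$, even for $n=3$. The number $2.16$ comes from the particular polynomial $P$, and we do not claim that it is optimal.

**References**

[AS] U. Angehrn and Y.-T. Siu, Effective freeness and point separation for adjoint bundles, Invent. Math. 122 (1995), 291–308.

[EL] L. Ein and R. Lazarsfeld, Global generation of pluricanonical and adjoint linear series on smooth projective threefolds, J. Amer. Math. Soc. 6 (1993), 875–903.

[F1] T. Fujita, On polarized manifolds whose adjoint bundles are not semipositive, Adv. Stud. Pure Math. 10 (1987), 167–178.

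[F2] T. Fujita, Remarks on Ein–Lazarsfeld criterion of spannedness of adjoint bundles of polarized threefold, arXiv:alg-geom/9311013.

[F3] T. Fujita, Towards a separation theorem of points by adjoint linear systems on polarized threefolds, arXiv:alg-geom/9411001.

[GH] P. Griffiths and J. Harris, Residues and zero-cycles on algebraic varieties, Ann. of Math. 108 (1978), 461–505.

[Ha] J. Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.

[He] S. Helmke, On Fujita's conjecture, Duke Math. J. 88 (1997), 201–216.

[Ka] Y. Kawamata, On Fujita's freeness conjecture for 3-folds and 4-folds, Math. Ann. 308 (1997), 491–505.

[Kl] F. Klein, Vorlesungen über das Ikosaeder, Teubner, 1884.

[Ko] J. Kollár, Singularities of pairs, arXiv:alg-geom/9601026.

[La] R. Lazarsfeld, Positivity in Algebraic Geometry I, Springer, 2004.

[Le] S. Lee, A note on adjoint linear systems, Proc. Amer. Math. Soc. 133 (2005), 1959–1964.

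[O] OpenAI, Fujita's freeness conjecture, preprint, September 2026, github.com/openai/math.

[R] I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, Ann. of Math. 127 (1988), 309–316.

[Sil] J. H. Silverman, The Arithmetic of Elliptic Curves, Springer, 1986.

[Siu] Y.-T. Siu, Very ampleness part of Fujita conjecture and multiplier ideal sheaves of higher order, lecture, Cetraro, July 2024.
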